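# Nucleation in the Kawasaki lattice gas at every anisotropy: barrier, prefactor and growth pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional anisotropic lattice gas under Kawasaki dynamics in a box with open boundary. We determine the energy barrier, a gate and the sharp law of the nucleation time for all couplings $U_1\ge U_2>0$ and all $\Delta\in(U_1,U_1+U_2)$. We find the exact threshold between weak and strong anisotropy. Across this threshold the prefactor of the mean nucleation time changes order in the side $L$ of the box, from $L^{-2}\log L$ to $L^{-2}$, or to $L^{-3}$ at integer parameter values. For strong anisotropy we also prove that the droplet grows through the predicted sequence of "domino" rectangles.

## 1. Introduction

### 1.1 The model

Let $\Lambda_0=\{1,\dots,L\}^2$ and $\Lambda=\{0,\dots,L+1\}^2$, and call $\Lambda\setminus\Lambda_0$ the *ring*. A configuration is a set $\eta\subset\Lambda$ of particles. We write $\eta+x$ and $\eta-x$ for adding and deleting a particle. A *bond* is a pair of neighbouring particles, both in $\Lambda_0$. A particle without bonds is *free*. The energy is
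$$H(\eta)=\Delta|\eta|-U_1\,\#\{\text{horizontal bonds}\}-U_2\,\#\{\text{vertical bonds}\},$$
where $U_1\ge U_2>0$ and $U_1<\Delta<U_1+U_2$. Put $\varepsilon=U_1+U_2-\Delta$.

A *move* is a *hop* of a particle to a neighbouring empty site, or the creation or annihilation of a particle on the ring. As in [1], a move $\eta\to\eta'$ has probability $M^{-1}e^{-\beta[H(\eta')-H(\eta)]_+}$, where $M$ is the number of oriented lattice edges meeting $\Lambda$.

The chain starts from $\mathbf 0=\emptyset$. Let $\tau$ be the hitting time of $\mathbf 1=\Lambda_0$ divided by $M$, so that each move is attempted at rate one. "With high probability" (whp) refers to $\beta\to\infty$ at fixed $L$.

A path is *at level* $\phi$ if $H\le\phi$ along it, and $\Phi(\eta,\zeta)$ is the least level of a path from $\eta$ to $\zeta$. The *stability level* of $\eta$ is $\min\{\Phi(\eta,\zeta):H(\zeta)<H(\eta)\}-H(\eta)$.

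### 1.2 Previous results

* **Isotropic case, $U_1=U_2$.** The transition time and a gate were found in [7], and the typical trajectories in [6]. Bovier, den Hollander and Nardi [5] proved $\mathbb E\tau\sim K_Le^{\beta\Gamma}$, with $K_L$ asymptotic to an explicit multiple of $\log|\Lambda|/|\Lambda|$.
* **Weak anisotropy, $U_1<2U_2-2\varepsilon$.** The barrier and a gate are due to Nardi, Olivieri and Scoppola [9]. Minimal gates and sharp asymptotics are in [3].
* **Strong anisotropy, $U_1>2U_2$.** The barrier, the exponential law and a gate are due to Baldassarri and Nardi [1]. In [2] they describe the minimal gates and prove sharp asymptotics. They also observe a second way of entering the gate, which affects the prefactor.

The anisotropic results assume $\varepsilon\ll U_2$. In [1] this means, for instance, $\varepsilon\le U_2/100$, and $U_2/\varepsilon$ must not be an integer. The window $2U_2-2\varepsilon\le U_1\le 2U_2$ is not covered. Typical trajectories are described only heuristically in [1, 9], and [1–3] note that no result on them is known in the anisotropic case.

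### 1.3 New results

Measure energy in units of $\varepsilon$, and write $a=U_1$ and $b=U_2$. Then $\Delta=a+b-1$, and the parameter range is exactly $a\ge b>1$. Put
$$l=\lfloor b\rfloor+1,\qquad \alpha=a-\lfloor a\rfloor,\qquad \gamma=b-\lfloor b\rfloor,\qquad \theta=a-b-(l-2),$$
$$w=2l-1,\qquad n^*=(l-1)w+1=l(w-2)+2 .$$
**Throughout, we assume $L>(a+b)/(l-b)$.** There are three regimes:
$$\text{(W) }\ \theta\le0,\qquad\quad \text{(S) }\ \theta>0,\ b\notin\mathbb N,\qquad\quad \text{(I) }\ \theta>0,\ b\in\mathbb N .$$
In the original units, $\theta>0$ means $U_1>U_2+(l-2)\varepsilon$. This threshold lies inside the window left open above. Define
$$\Gamma=\begin{cases}ab+a+2b-2+\min(\alpha,\gamma)-\alpha\gamma,&\theta\le0,\\ (l+1)a+w\gamma-1,&\theta>0.\end{cases}$$

A *horizontal run* is a connected component of $\eta$ under horizontal bonds, possibly a single particle. Vertical runs are defined likewise. Let $h(\eta)$ and $v(\eta)$ be the numbers of horizontal and vertical runs, and call $(v,h)$ the *type* of $\eta$. We write $R(m,k)$ for any rectangle in $\Lambda_0$ of width $m$ and height $k$. It has type $(m,k)$.

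The *critical pairs* $(m,k)$ are as follows. For $\theta\le 0$ they are $(\lfloor a\rfloor,l)$ if $\alpha\le\gamma$, and $(\lfloor a\rfloor+1,l-1)$ if $\alpha\ge\gamma$. For $\theta>0$ the critical pair is $(2l-3,l)$. Let $\mathcal D$ be the set of $\xi$ such that, for some critical pair,
$$|\xi|=mk+1,\qquad v(\xi)+h(\xi)=m+k+1,\qquad H(\xi)=\Gamma-\Delta .$$
For $a>b$, these are the configurations of type $(m+1,k)$ with $mk+1$ particles.

**Theorem 1 (all parameters).**

(a) We have $\Phi(\mathbf0,\mathbf1)=\Gamma$. The unique ground state is $\mathbf 1$, and $\mathbf 0$ has stability level $\Gamma$. Every other configuration has stability level at most $2a+b-1<\Gamma$.

(b) There is $K_L\in(0,\infty)$ such that $\mathbb E\tau=K_Le^{\beta\Gamma}(1+o(1))$. Moreover, $\tau/\mathbb E\tau$ converges in law to a mean-one exponential variable.

(c) Every path from $\mathbf0$ to $\mathbf1$ at level $\Gamma$, and whp the chain, passes through:

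* in (W), some $\xi+x$ with $\xi\in\mathcal D$ and $x$ on the ring;
* in (S), some $\xi+x$ with $\xi\in\mathcal D$ and $x$ free;
* in (I), a configuration of type $(m,l+1)$ with $(l-1)m+1$ particles, for some $m\ge w$.

**Theorem 2 (the prefactor).** Fix $a$ and $b$. As $L\to\infty$,
$$K_L\asymp\frac{\log L}{L^2}\ \text{ in (W)},\qquad K_L\sim\frac1{\kappa L^2}\ \text{ in (S)},\qquad K_L\asymp\frac1{L^3}\ \text{ in (I)} .$$
The constant $\kappa$ is given by the variational formula (12), and $(l^2-1)^{-1}\le\kappa<\infty$.

In particular, the law $K_L\sim c\log|\Lambda|/|\Lambda|$ is false for $U_1>2U_2$. I recall a formula of that form in [2, Theorem 4.12], but have not checked the printed statement. The elementary bound (11) already rules it out.

Call a rectangle *proper* if both its sides are at least 2.

**Theorem 3 (the growth pattern).** Assume (S). List the types of the proper rectangles visited by the chain, deleting consecutive repetitions. Whp the following hold.

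(a) The type $(2l-2,l)$ occurs before $\mathbf 1$ is reached. The list up to its first occurrence ends with $B_2,B_3,\dots,B_{l-1},(2l-2,l)$, where $B_k$ is the block
$$(2k-2,k),\ (2k-1,k),\ (2k,k),\ X_k,\qquad X_k\in\{(2k+1,k),\,(2k-1,k+1)\}.$$

(b) If $a>2b-1$, and in particular if $U_1>2U_2$, the list continues with $(2l-1,l),(2l,l),\dots,(L,l)$.

We do not identify minimal gates or the asymptotic constants in (W) and (I). Theorem 3 does not describe the growth after the droplet spans the box.

The column-to-row move, the use of the semiperimeter and the counting of vacancies against projections come from [1, 9]. The free-particle origin of the logarithm comes from [5]. The main new tools are Lemma 1, which replaces the long case analysis of [1], and the rigidity Lemma 6. We use no model-specific result from these papers.

## 2. Tools

### 2.1 Geometry

Let $p(\eta)$ be the number of columns of $\Lambda$ that meet $\eta$. There are $|\eta|-h$ horizontal bonds and $|\eta|-v$ vertical bonds, and each horizontal run has length at most $p$. Hence
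$$H=ah+bv-|\eta|,\qquad |\eta|\le hp,\qquad p\le v. \tag{1}$$
Positive integers satisfy $h_1p_1+h_2p_2\le(h_1+h_2-1)(p_1+p_2-1)+1$. Applying (1) to two parts of $\eta$ therefore gives
$$\begin{aligned}|\eta|&\le(h-1)(v-1)+1&&\text{if $\eta$ is not connected by bonds},\\ |\eta|&\le(h-1)(p-1)+1&&\text{if $\eta$ has particles on both sides of an empty column}.\end{aligned}\tag{2}$$

If an empty site $x$ is joined to the ring by empty sites, we can *insert* a particle at $x$ by creating it and walking it there. This path is at level $H(\eta)+\Delta$. Its reversal *removes* the particle.

We also use a standard elementary fact.

**(Rect)** Suppose no site outside a finite set $F\subset\mathbb Z^2$ has both a horizontal and a vertical neighbour in $F$. Then each component of $F$ is a rectangle whose surrounding frame, corners included, is disjoint from $F$.

**Lemma 1 (opening a column).** Suppose a hop $\zeta+y\to\zeta+x$ between $n$-particle configurations raises $p$ from $t$ to $t+1$. Then $\zeta+x$ satisfies
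$$v\ge t+1,\qquad h\ge1+\frac{n-1}{t}.$$
If $x$ is not free, then $\zeta$ has particles on both sides of the column of $x$. If $h=1+(n-1)/t\ge3$, then $x$ is free and $\zeta$ consists of $h-1$ horizontal runs of length $t$ in the same columns.

*Proof.* The hop is horizontal. The column of $y$ meets $\zeta$, the column of $x$ does not, and $p(\zeta)=t$. If $x$ is free, then $h(\zeta)=h-1$, and (1) gives $n-1\le(h-1)t$, with the stated equality case.

Otherwise $x$ is bonded to a particle on the side opposite to $y$. Then $h(\zeta)=h\ge2$, and (2) gives $n-1\le(h-1)(t-1)+1\le(h-1)t$. The last inequality is strict if $h\ge3$. ∎

Hops are reversible and change $p$ by at most one. So every sequence of hops on which $p$ takes both a value $\le t$ and a value $>t$ contains a configuration as in Lemma 1.

Call $\xi$ *compact* if $|\xi|\ge2$ and $vh-|\xi|<\min(v,h)$.

**Lemma 2.** Let $\xi$ be compact.

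(a) It is connected, each of its rows and columns is a single run, and its bounding box is $v\times h$.

(b) A hop that does not raise the energy preserves the type and the bounding box.

(c) The bounding box can be filled at level $H(\xi)+\Delta$.

*Proof.* Since $\max(v,h)\ge2$, we have $|\xi|>(v-1)(h-1)+1$. So $\xi$ is connected by (2). Also $|\xi|>h(v-1)$, which gives $p=v$. The same argument applies to rows, and (a) follows.

By Lemma 1 and its transpose, no hop reduces the number of occupied columns or rows. So no hop reduces $v$ or $h$, and a hop that does not raise $H$ preserves both. The result is compact, hence connected, so the particle has not left the box. This proves (b).

If $\xi$ is not a rectangle, (Rect) gives an empty site in the box with both a horizontal and a vertical occupied neighbour. This site is accessible along its row. Inserting a particle there preserves the type and lowers $H$ by 1. Iterating proves (c). ∎

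Every $\xi\in\mathcal D$ is compact. For $a>b$ we have $vh-|\xi|=k-1$ and $k\le m+1$. For $a=b$ the type is $(l+i,l-i)$ for some $i$, and $vh-|\xi|=l-1-i^2<l-|i|$.

### 2.2 Links

Given a level $\phi$, call $\xi$ *low* if $H(\xi)+\Delta\le\phi$. On a nonconstant path at level $\phi$, two kinds of configuration are always low:

* the smaller configuration of a creation or annihilation step, which we call a *base*;
* a proper rectangle, since every move from it costs at least $\Delta$.

A *link* from a low configuration $\xi$ to a low configuration $\xi'$ is a sequence of hops $\eta_0,\dots,\eta_r$ at level $\phi$, with $r\ge0$, such that:

* $\eta_0$ is $\xi$, or $\xi$ plus one ring particle;
* $\eta_r$ is $\xi'$, or $\xi'$ plus one ring particle.

We write $n$ for the particle number of the link, so that $|\xi|,|\xi'|\in\{n-1,n\}$. Consecutive low configurations on a path are linked, and so are consecutive bases.

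### 2.3 Potential theory

The energy of an edge (a move) is the larger of the energies of its endpoints. Give each edge the conductance $e^{-\beta\cdot\text{energy}}$, and let $\operatorname{cap}$ denote effective conductance. Write $\tau_X$ for hitting times. We use the following standard facts [4, Chapters 7, 8 and 16]:
$$\operatorname{cap}(\eta,X)\asymp e^{-\beta\Phi(\eta,X)},\qquad \mathbb P_\eta(\tau_X<\tau_Y)\le\frac{\operatorname{cap}(\eta,X)}{\operatorname{cap}(\eta,Y)},\tag{3}$$
$$\mathbb E\tau=\frac1{\operatorname{cap}(\mathbf0,\mathbf1)}\sum_\eta e^{-\beta H(\eta)}\,\mathbb P_\eta(\tau_{\mathbf0}<\tau_{\mathbf1}).\tag{4}$$
Taking $X=\{H>\Phi(\eta,\zeta)\}$ in (3) gives the following.

**(Level)** Started from $\eta$, the chain whp reaches $\zeta$ without exceeding the energy $\Phi(\eta,\zeta)$.

## 3. The upper bound on the barrier

The energy of $R(m,k)$ is $E(m,k)=ak+bm-mk=ab-(m-a)(k-b)$. Put
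$$C(m,k)=E(m,k)+a+2b-2,\qquad T(m,k)=E(m,k)+2a-1 .$$
Direct computation gives
$$\begin{gathered}C(m+1,k)-C(m,k)=b-k,\qquad C(m,l)-C(m,l-1)=a-m,\\ T(m+1,l-1)=C(m,l-1)+\theta=(l+1)a+(m+1)\gamma-1 .\end{gathered}\tag{5}$$

**Adding a column.** Insert the particles of the new column in order. The first raises the energy by $b-1$, and each later one lowers it by 1. This joins $R(m,k)$ to $R(m+1,k)$ at level $C(m,k)$. In the same way, a row can be added at level $E(m,k)+2a+b-2$.

**Turning a column into a row.** Let $m\ge k+1$, and start from $[0,m]\times[1,k]$, in translated coordinates. For $1\le j\le k+1$ put
$$\zeta_j=\big([1,m]\times[1,k]\big)\cup\big([1,j]\times\{k+1\}\big)\cup\big(\{0\}\times[j,k]\big).$$
One insertion gives $\zeta_1$. We pass from $\zeta_j$ to $\zeta_{j+1}$ in two stages.

1. Shift the particles of column 0 up by one, top particle first. During this stage $h=k+1$ and $v\le m+2$.
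2. Shift the particles of row $k+1$ right by one, rightmost first. During this stage $h\le k+2$ and $v\le m+1$.

So $k(k+2)$ hops lead from $\zeta_1$ to $\zeta_{k+1}$ at level $T(m+1,k)$. The top row can then be filled at level $T(m+1,k)-1$. This joins $R(m+1,k)$ to $R(m,k+1)$ at level $T(m+1,k)$.

**The reference path.** Build one column of height $l-1$, and then add columns. Since $C(\cdot,l-1)$ is nondecreasing, for $m\ge1$ and every position of the rectangle we have
$$\Phi(\mathbf0,R(m+1,l-1))\le C(m,l-1).\tag{6}$$
From $R(m,l)$, add columns up to width $L$, and then add rows. The functions $C(\cdot,l)$ and $E(L,\cdot)$ are decreasing, and $E(L,l)<al-a-b$ by the assumption on $L$. Hence
$$\Phi(R(m,l),\mathbf1)\le\max\{C(m,l),\,(l+1)a-2\}.\tag{7}$$

If $\theta>0$, let $m_*=2l-2$. If $\theta\le0$, let $m_*=\lfloor a\rfloor$ when $\alpha<\gamma$, and $m_*=\lfloor a\rfloor+1$ otherwise. In all cases $l\le m_*<L$, and (5) gives
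$$\max\{C(m_*,l-1),\ T(m_*+1,l-1),\ C(m_*,l)\}=\Gamma .$$
In particular $\Gamma\ge(l+1)a-1$. This inequality is strict if $l=2$, because then $\gamma>0$. So
$$\Gamma>3a-1\ge2a+b-1 .$$
The path $\mathbf0\to R(m_*+1,l-1)\to R(m_*,l)\to\mathbf1$ now shows that $\Phi(\mathbf0,\mathbf1)\le\Gamma$.

## 4. The lower bound and the gates

**Lemma 3.** Consider a link from $\xi$ to $\xi'$ at level $\phi$, and an integer $s$ with $v(\xi)+h(\xi)\le s<v(\xi')+h(\xi')$. Let $k\ge0$ be the least integer with $k(s-k)+1\ge n$, and put $m=s-k$. Then $\phi\ge C(m,k)$. If equality holds, then
$$|\xi'|=n=mk+1,\qquad v(\xi')+h(\xi')=s+1,\qquad H(\xi')=\phi-\Delta .$$

*Proof.* Since $n-1\le|\xi|\le v(\xi)(s-v(\xi))$, the integer $k$ exists and $v(\xi)\le m$. If $h(\xi')\ge k$, then
$$\phi\ge H(\xi')+\Delta\ge(a-b)k+b(s+1)-(mk+1)+\Delta=C(m,k),$$
and equality forces the three stated identities.

Suppose that $h(\xi')\le k-1$. By the minimality of $k$, we have $|\xi'|\ge n-1>(k-1)(m+1)$. So $p(\eta_r)>m+1\ge p(\eta_0)$. By Lemma 1, the link contains a configuration with $v\ge m+2$ and $h\ge k+1$. Its energy is at least $a(k+1)+b(m+2)-(mk+1)=C(m,k)+1$. ∎

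### 4.1 The case $\theta\le0$

Let $s=\lfloor a\rfloor+l$. For $k=l+i$ and $m=s-k$ we have
$$E(m,k)=ab+(\alpha+i)(1-\gamma+i).$$
So $C(m,k)\ge\Gamma$ on the line $m+k=s$, with equality exactly at the critical pairs.

Take a path from $\mathbf0$ to $\mathbf1$ at level $\phi\le\Gamma$, and count its final state $\mathbf 1$ as a base. Apply Lemma 3 to the first base $\xi'$ with $v+h>s$ and the base preceding it. We obtain $\phi=\Gamma$, $\xi'\in\mathcal D$ and $|\xi'|=n$.

The last identity shows that $\xi'$ is not reached by an annihilation. Also $\xi'\neq\mathbf 1$, because $H(\mathbf 1)=L(a+b-L)<0$. So **the path contains a creation step starting from $\mathcal D$.** This proves $\Phi(\mathbf 0,\mathbf 1)=\Gamma$ and the gate statement in (W).

### 4.2 The case $\theta>0$

Here $a>b$ and $\Gamma=C(2l-3,l)=a(l+1)+bw-n^*$. Let $s=3l-3$, and call a configuration *large* if $h\ge l$ and $v+h>s$. For every $\xi$,
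$$H(\xi)+\Delta-\Gamma=(a-b)(h-l)+b(v+h-s-1)+(n^*-1-|\xi|).\tag{8}$$
Let $\mathcal F$ be the set of configurations of type $(w-1,l)$ with $n^*$ particles. They are compact, large, and low at level $\Gamma$.

Let $\xi$ be large and low at level $\Gamma$. Formula (8) has two consequences.

* We have $|\xi|\ge n^*-1$, with equality only if $\xi\in\mathcal D$.
* If $|\xi|=n^*$, then $\xi\in\mathcal F$. Indeed, $v+h=s+1$ because $b>1$. If $h>l$, then $a-b\le1$, which forces $l=2$. The type would then be $(1,3)$, which cannot hold $n^*=4$ particles.

**Proposition 4.** Take a path from $\mathbf0$ to $\mathbf1$ at level $\Gamma$. Let $\xi'$ be its first low, large configuration with at least $n^*$ particles. Let $\xi$ be the preceding low configuration. Their link satisfies one of the following.

(i) $\xi\in\mathcal D$ and $n=n^*$.

(ii) $h(\xi)<l$ and $n=(l-1)m+1$, where $m\ge w$ and $\gamma(m-w)=0$. The link contains a configuration of type $(m,l+1)$.

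In both cases the path attains the energy $\Gamma$. If $n=n^*$, which always holds in (S), then $\xi'\in\mathcal F$.

*Proof.* Note that $n\ge n^*$. If $\xi$ is large, then $|\xi|=n^*-1$ and (i) holds.

Suppose that $v(\xi)+h(\xi)\le s$. For $k\le l$ we have $k(s-k)+1\le l(s-l)+1=n^*-1$. So the integer $k$ of Lemma 3 exceeds $l$. For $k\ge l$ and $m=s-k$,
$$C(m-1,k+1)-C(m,k)=a-b-(m-k-1)>0 .$$
Lemma 3 then forces a level above $\Gamma$, which is a contradiction.

The remaining case is $h(\xi)<l$. Put $m=\lceil(n-1)/(l-1)\rceil\ge w$. Then $p(\eta_0)\ge m$ by (1), and
$$a(l+1)+bm-n\ \ge\ \Gamma+\gamma(m-w),\tag{9}$$
with equality only if $n=(l-1)m+1$. It therefore suffices to find a configuration in the link with $v\ge m$ and $h\ge l+1$.

If $p(\eta_r)<m$, Lemma 1 with $t=m-1$ provides one. If $p(\eta_r)\ge m$, then $\eta_r\ne\xi'$, since otherwise (9) would give $H(\xi')+\Delta\ge\Gamma+b-1$. So $\eta_r$ is $\xi'$ plus a ring particle, and $\eta_r$ is the required configuration. ∎

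This proves $\Phi(\mathbf0,\mathbf1)=\Gamma$ and the gate statement in (I). It also proves the gate statement in (S) when (i) holds.

In (S), case (ii), the link contains a hop $\zeta+x\to\zeta+y$ that lowers $p$ from $w$ to $w-1$. By Lemma 1 and (9), $\zeta+x$ has type $(w,l+1)$. Since $a>b$ and $H(\zeta+y)\le\Gamma$, we have $h(\zeta+y)\le l+1$. If $x$ were not free, (2) applied to $\zeta+y$ would give $n^*\le l(w-2)+1$, which is false. So $x$ is free and $\zeta\in\mathcal D$.

## 5. Absence of deep wells, and proof of Theorem 1

**Lemma 5.** Every $\eta\notin\{\mathbf0,\mathbf1\}$ has stability level at most $2a+b-1$.

*Proof.* We use induction on $|\eta|$. A ring particle can be annihilated at no cost, so assume $\eta\subset\Lambda_0$. Let $O$ be the set of empty sites joined to the ring through empty sites.

If a site of $O$ has both a horizontal and a vertical occupied neighbour, inserting a particle there lowers the energy, at cost $\Delta$. Otherwise, by (Rect), $\Lambda\setminus O$ is a union of rectangles whose frames lie in $O$. Their boundary sites are occupied. There are two cases.

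*Some rectangle contains an empty site.* Let $y$ be the highest of its rightmost empty sites. Then $H(\eta+y)\le H(\eta)-1$. Move this vacancy rightwards until it reaches the side of the rectangle.

The configurations visited have the form $\eta+y-z$. Deleting a particle costs at most $a+b+1$, and at most $b+1$ on the right side of the rectangle. So the energy stays at most $H(\eta)+a+b$, and it ends at most $H(\eta)+b$. One insertion now gives $\eta+y$, at level $H(\eta)+a+2b-1$.

*All the rectangles are full.* Choose one of them, $Q$, and a side of $Q$ whose outer adjacent segment lies in $\Lambda_0$. Let $t$ be the length of this side. Put $c=b$ if the side is vertical and $c=a$ if it is horizontal.

The frame of $Q$ is joined to the ring by an empty path avoiding the segment. To find one, walk straight away from the opposite side of $Q$, and go round other rectangles along their frames.

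If $t>c$, fill the segment from one end. This costs at most $c-1+\Delta$, and it changes the energy by at most $c-t<0$.

If $t\le c$, remove the side from one end. Each removal changes the energy by at most 1, and the last one by at most $1-c$. The cost is at most $t-1+\Delta$, and the total change is at most $t-c\le0$. If the change is zero, the result is nonempty, because a single segment has positive energy. The induction hypothesis then applies to it. ∎

*Proof of Theorem 1.* Let $\eta\ne\mathbf0$ satisfy $H(\eta)\le0$. Iterating Lemma 5 leads from $\eta$ to $\mathbf1$. So $\mathbf 1$ is the unique ground state, and
$$\Phi(\eta,\mathbf1)\le H(\eta)+2a+b-1<\Gamma .$$
Consequently $\Phi(\eta,\mathbf0)\ge\Gamma$. With Sections 3 and 4, this proves (a). Part (c) follows from Section 4 and (Level).

By these bounds and (3), every term with $\eta\ne\mathbf0$ in the sum in (4) tends to zero. Now multiply all conductances by $e^{\beta\Gamma}$. They tend to $\infty$, 1 or 0 according as the edge has energy below, equal to or above $\Gamma$. By the Dirichlet principle, $e^{\beta\Gamma}\operatorname{cap}(\mathbf0,\mathbf1)$ converges to
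$$\Theta_L=\min_f\sum_{e\text{ of energy }\Gamma}|\nabla f(e)|^2 .\tag{10}$$
The minimum is over functions $f$ with values in $[0,1]$, with $f(\mathbf0)=0$ and $f(\mathbf1)=1$, that are constant along edges of energy below $\Gamma$.

Since $\Phi(\mathbf0,\mathbf1)=\Gamma$, we have $0<\Theta_L<\infty$. So $K_L=1/\Theta_L$.

Finally, by (a), $\mathbf 0$ is the unique non-ground state of maximal stability level. For a Metropolis chain started from such a state, the hitting time of the ground state divided by its mean converges to the mean-one exponential law [8, Theorem 4.15]. ∎

## 6. A rigidity lemma

The next lemma holds both in $\Lambda$ and on $\mathbb Z^2$ without a ring.

**Lemma 6.** Let $k\ge2$ and $m\ge4$. Call a configuration *loose* if $p>m$ or if it has a horizontal run of length one. Let $\eta_0,\dots,\eta_r$, with $r\ge1$, be a sequence of hops with $km+1$ particles such that
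$$h(\eta_0)\ge k+2,\qquad v(\eta_0)\le m,\qquad h(\eta_t)\le k+1\ \text{ for } t\ge1 .$$
Suppose that $\eta_r$ is loose and that $\eta_1,\dots,\eta_{r-1}$ are not. Then $\eta_r=R+x$ for an $m\times k$ rectangle $R$, and $v(\eta_0)=m$. Given $R$, there are at most $16k(2k+1)$ possibilities for the pair $(\eta_0,\eta_1)$.

*Proof.* **The last configuration.** We first show that $\eta_r=\xi+x$, where $x$ is a horizontal run by itself and, up to translation, $\xi=[1,m]\times J$ with $|J|=k$. If $p(\eta_r)>m$, this is the equality case of Lemma 1. Otherwise, delete a run of length one and use equality in (1).

**The earlier configurations.** Suppose that $r\ge2$. For $1\le t<r$, some column of $\eta_t$ holds $k+1$ particles. So $\eta_t$ has $k+1$ horizontal runs. They lie in distinct rows, all meet that column, and all have length at least two.

From such a configuration, every horizontal hop raises $h$. A vertical hop avoids raising $h$ only if it takes an end particle of one run to the end, on the same side, of a run in an adjacent row. Such a hop interchanges two left endpoints that differ by one, or two right endpoints that differ by one.

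Hence $x=(c,i)$ with $i\notin J$ and $1\le c\le m$. The left endpoints of $\eta_r$ are $c,1,\dots,1$, and its right endpoints are $c,m,\dots,m$. An interchange has occurred, so $c\in\{2,m-1\}$. By symmetry, take $c=2$. Since $m\ge4$, the right endpoints never move. It follows that
$$\eta_1=\xi+(1,i)+(2,i)-(1,j)$$
for some $j\in J$, and that row $i$ is adjacent to a row of $J$.

**The set $J$ is an interval.** Whether $r=1$ or $r\ge2$, the configuration $\eta_1$ has at least two particles in each of the columns $1,\dots,m$. So $\eta_0$ meets all these columns. As $v(\eta_0)\le m$, we get $v(\eta_0)=m$, and each column of $\eta_0$ is a single run.

Two adjacent columns of $\eta_1$ both equal $J$, and a hop cannot change both. So $J$ is an interval, and $\xi=R$ is a rectangle.

**Counting.** If $r=1$, a hop of $x$ leaves $h\le k+1$, while a hop of a particle of $R$ gives $v>m$. Neither can produce $\eta_0$, so $r\ge2$.

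There are then at most $4k$ choices of $\eta_1$. A hop from the columns $3,\dots,m$ again gives $v>m$. So $\eta_0$ arises from a hop of one of the other $2k+1$ particles. ∎

## 7. Proof of Theorem 2

We estimate $\Theta_L$. For upper bounds we use the following observation.

**(Length)** Give the edges lengths $\ell\ge0$ that vanish on edges of energy below $\Gamma$. If every path from $\mathbf0$ to $\mathbf1$ at level $\Gamma$ has length at least 1, then $\Theta_L\le\sum_e\ell(e)^2$.

To see this, take $f$ in (10) to be the $\ell$-distance from $\mathbf0$ within $\{H\le\Gamma\}$, truncated at 1.

Distances between sites are taken in the sup norm. Implied constants depend only on $a$ and $b$, unless indicated otherwise.

### 7.1 Regime (W)

*Upper bound.* Consider a creation step from $\xi\in\mathcal D$, where $\xi$ has bounding box $Q$, on a path at level $\Gamma$. The energy is then $\Gamma$. While the new particle is at distance at least 3 from $Q$, no further creation is possible. During that time, by Lemma 2(b), the rest of the configuration stays in $\mathcal D$ with box $Q$.

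Suppose every such particle were annihilated before coming within distance 2 of its box. Deleting these particles would give a path with no creation step from $\mathcal D$, contrary to §4.1. So some such particle travels from the ring to within distance 2 of $Q$.

If $Q$ is at distance at least $\sqrt L$ from the ring, give length $3/(t\log L)$ to each edge $\{\xi+x,\xi+y\}$ with $x$ and $y$ at distances $t+1$ and $t\ge2$ from $Q$.

There are $O(L^{3/2})$ other configurations $\xi\in\mathcal D$. For these, give length 1 to all edges of energy $\Gamma$ at the configurations $\xi+x$ with $x$ free and within distance 2 of $Q$. There are $O(1)$ such edges for each $\xi$.

For large $L$, (Length) applies and gives
$$\Theta_L\le O(L^2)\sum_{t\le L}\frac{O(t)}{(t\log L)^2}+O(L^{3/2})=O(L^2/\log L).$$

*Lower bound.* Fix an $(m_*+1)\times l$ box $Q\subset\Lambda_0$. The reference path can be run so that it fills $Q$, using boundedly many insertions and hops inside $Q$. By (5) and (7), the filled box is joined to $\mathbf1$ below the level $\Gamma$.

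Replace the walk of each inserted particle from the ring to the frame of $Q$ by a unit flow whose sum of squares is $O(\log L)$. Such a flow exists by the usual resistance bound in $\mathbb Z^2$. This gives a unit flow from $\mathbf0$ to $\mathbf1$ at level $\Gamma$. Its sum of squares over the edges of energy $\Gamma$ is $O(\log L)$.

If the flow uses an edge of energy $\Gamma$, the two endpoints of that edge have a nonempty intersection contained in $Q$. So each such edge is used by $O(1)$ positions of $Q$. Averaging over the $\asymp L^2$ positions and applying Thomson's principle gives $1/\Theta_L=O(L^{-2}\log L)$.

### 7.2 Lower bounds for $\theta>0$

Let $m=w$ in (S), and let $m$ be any integer in $[w,L]$ in (I). Then $T(m,l-1)=\Gamma$. Each $m\times l$ box in $\Lambda_0$ carries a path $\zeta_1\to\zeta_l$ from Section 3, consisting of $l^2-1$ hops at level $\Gamma$.

We have $C(m-1,l-1)=\Gamma-\theta$ and $E(m,l-1)+\Delta=\Gamma-(a-b)$. So $\Phi(\mathbf0,\zeta_1)<\Gamma$ by (6). We also have $C(m-1,l)\le\Gamma-(l-b)$, so $\Phi(\zeta_l,\mathbf1)<\Gamma$ by (7).

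These paths are edge-disjoint, because the box is the bounding box of the union of the two endpoints of any of their edges. By Cauchy–Schwarz, each path contributes at least $1/(l^2-1)$ to (10). Summing over the allowed values of $m$ gives
$$\Theta_L\ge\sum_m\frac{(L-m+1)(L-l+1)}{l^2-1}.\tag{11}$$
The right side is asymptotic to $L^2/(l^2-1)$ in (S), and it has order $L^3$ in (I).

### 7.3 The upper bound in (I)

Here $l\ge3$. We apply Proposition 4.

In case (i), the link starts at $\xi$ plus a ring particle and ends in $\mathcal F$. By Lemma 2(b), it visits some $\xi''+x$ with $\xi''\in\mathcal D$, where $x$ is free and within distance 2 of the box of $\xi''$. There are $O(L^2)$ edges of energy $\Gamma$ at such configurations.

In case (ii), the first configuration of the link with $h\ge l+1$ has $v\le m$, by (9). The initial configuration of the link has $h\le l$. It is also loose, since it has either a ring particle or $h<l$.

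Apply Lemma 6 with $k=l-1$ to the reversal of this initial part of the link, stopped at its first loose configuration after the start. The link therefore uses one of $O(1)$ edges of energy $\Gamma$ associated with some rectangle $R(m,l-1)$. There are $O(L^3)$ such rectangles.

Giving length 1 to all these edges proves $\Theta_L=O(L^3)$.

### 7.4 The limit in (S)

We now work on $\mathbb Z^2$, without a ring. Let $\mathcal G$ be the graph whose vertices are the $n^*$-particle configurations with $H\le\Gamma$, and whose edges are hops. Let $\mathcal A$ be the set of configurations $R+x$ with $R$ a $w\times(l-1)$ rectangle.

Call $g:\mathcal G\to[0,1]$ *admissible* if it is translation invariant, equals 0 on $\mathcal A$, equals 1 on $\mathcal F$, and is constant along edges of energy below $\Gamma$. Define
$$\kappa=\inf_{g\text{ admissible}}\mathcal E(g),\qquad \mathcal E(g)=\sum_{\text{edges }e\text{ modulo translation}}|\nabla g(e)|^2 .\tag{12}$$
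We show that $\Theta_L/L^2\to\kappa<\infty$. The bound $\kappa\ge1/(l^2-1)$ then follows from (11).

**Lower bound.** Let $f_L$ be a minimiser in (10). By (6), (7) and Lemma 2(c), it equals 0 on $\mathcal A$ and 1 on $\mathcal F$, for configurations inside $\Lambda_0$. Let $g_L(\eta)$ be $L^{-2}$ times the sum of $f_L$ over the translates of $\eta$ contained in $\Lambda_0$.

Choose a subsequence that realises $\liminf\Theta_L/L^2$ and along which $g_L$ converges pointwise. The limit $g$ is admissible. For a fixed edge $e$, Cauchy–Schwarz gives
$$|\nabla g_L(e)|^2\le L^{-2}\sum_{e'}|\nabla f_L(e')|^2+O_e(1/L),$$
where $e'$ runs over the translates of $e$ inside $\Lambda_0$. Fatou's lemma gives $\kappa\le\mathcal E(g)\le\liminf\Theta_L/L^2$.

**Upper bound.** Let $\mathcal N$ be the set of vertices reachable from $\mathcal F$ in $\mathcal G\setminus\mathcal A$.

**Lemma 7.** All vertices of $\mathcal N$ have $h\ge l$. Up to translation, all but finitely many of them have the form $\xi+x$ with $\xi\in\mathcal D$ and $x$ free.

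*Proof.* A configuration with $n^*$ particles, $v\ge w-1$ and $h\ge l+2$ has energy at least $\Gamma+a-b>\Gamma$. Since $n^*-1>l(w-2)$, Lemma 1 shows that $p\ge w-1$ on $\mathcal N$. So the vertices of $\mathcal N$ with $h>l$ have $h=l+1$ and $v\in\{w-1,w\}$.

Up to translation, only finitely many of these are connected. Split a disconnected one into two parts with no bond between them. Since $n^*>(l-1)w$, one part has $l$ horizontal runs. The other part is then a single run, of length $t$ say, and $n^*\le l(v-t)+t$. This forces $v=w$ and $t\le2$.

So the vertex has energy $\Gamma$, and it is either $\xi+x$ with $\xi\in\mathcal D$, or a $(w-2)\times l$ rectangle together with a horizontal dimer. Suppose the boxes of the two parts are at distance at least 3. By Lemma 2(b), in the first case all neighbours in $\mathcal G$ have the same form, and in the second case there are no neighbours.

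Hence, up to translation, only finitely many vertices of $\mathcal N$ with $h>l$ have a neighbour with $h\le l$.

Now take a path in $\mathcal N$ starting from $\mathcal F$, and a maximal stretch of it on which $h\le l$. The stretch is preceded by a vertex with $h=l+1$ and $v\le w$. For the initial stretch we supply such a vertex by moving the top particle of the rightmost column one step to the right.

We claim that the stretch contains no configuration with $h<l$, and none with a horizontal run of length one. For $l\ge3$, such a configuration would be loose, and Lemma 6 with $(m,k)=(w,l-1)$ would give a visit to $\mathcal A$. For $l=2$, such a four-particle configuration lies in $\mathcal A$ itself. This proves the claim.

A hop out of the bounding box creates a horizontal run of length one. So the stretch stays inside the bounding box of the vertex preceding it, which leaves finitely many possibilities. ∎

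For large $r$, the indicator of $\mathcal N\cap\{\operatorname{diam}\le r\}$ is admissible and has finite $\mathcal E$. So $\kappa<\infty$.

Let $g$ be admissible with $\mathcal E(g)<\infty$. Replacing $g$ by $g1_{\mathcal N}$ preserves admissibility and does not increase $\mathcal E$. Next multiply by
$$\chi_r=\min\{1,\,(2-\log\operatorname{diam}/\log r)_+\}.$$
By Lemma 7, the product is admissible for large $r$. Moreover, $\mathcal N$ has $O(d)$ translation classes of diameter $d$. So the sum of $|\nabla\chi_r|^2$ over the classes of edges meeting $\mathcal N$ is $O(1/\log r)$.

Thus, in (12), we may restrict to functions $g$ supported on finitely many translation classes in $\mathcal N$.

Transfer such a $g$ to the $n^*$-particle configurations in $\Lambda$ with $H\le\Gamma$, giving it the value 0 whenever there is a ring particle. Give length $|\nabla g|$ to the hops between these configurations, and length 0 to all other edges.

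These lengths vanish on edges of energy below $\Gamma$. Only hops into the ring need checking. If such a hop has energy below $\Gamma$, then on $\mathbb Z^2$ the particle could continue to infinity below $\Gamma$. By finite support, $g=0$ before the hop.

The link in Proposition 4 ends in $\mathcal F$, where $g=1$. It starts with a ring particle or with $h<l$, and there $g=0$. So (Length) gives $\Theta_L\le L^2\mathcal E(g)+O_g(L)$. Hence $\limsup\Theta_L/L^2\le\kappa$, and Theorem 2 is proved. ∎

## 8. Proof of Theorem 3

Assume (S), so that $l-1<b<l$ and $a-b>l-2$. Measured from $E(m,k)+\Delta$, the levels of the moves in Section 3 are:

* $b-1$ for adding a column to $R(m,k)$;
* $k-1$ for removing a column;
* $m-k+1$ for turning a row into a column, when $m\ge k$.

**Lemma 8.** Let $2\le k\le l$, $m\ge k$ and $0\le\lambda\le\min(k-1,\,m-k+1)$, with $(m,\lambda)\ne(2,1)$. Consider a link at level $E(m,k)+\Delta+\lambda$ from $\xi$ of type $(m,k)$ to $\xi'$ of a different type $(m',k')$. Then one of the following holds.

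(A) $\lambda>l-2$ and $\xi$ is a rectangle. If moreover $\lambda=b-1<a-b$, then $(m',k')=(m+1,k)$.

(B) $\lambda=k-1$, and the link visits some $R(m-1,k)+x$.

(C) $\lambda=m-k+1$, and the link visits some $R(m+1,k-1)+x$.

*Proof.* Write $n=mk+1-j$. Since $\xi$ is low, we have $0\le j\le\lambda+1\le k$. The configurations of the link satisfy
$$a(h-k-1)+b(v-m-1)+j\le\lambda .\tag{13}$$
Since $\xi'$ is low,
$$a(k'-k)+b(m'-m)+mk-|\xi'|\le\lambda,\qquad\text{where } mk-|\xi'|\ge j-1 .\tag{14}$$

**Case $j=k$.** Then $\lambda=k-1$, $\eta_0=\xi$, $n=k(m-1)+1$ and $p(\eta_0)=m$. The hypotheses give $m>k$. If $p$ ever exceeded $m$, Lemma 1 would give a configuration with $v\ge m+1$ and $h\ge k+1$, contrary to (13).

Suppose that $p$ drops below $m$. Lemma 1 gives a configuration with $v\ge m$ and $h\ge k+1$, and (13) forces equality in both. By the equality case of Lemma 1, this configuration is $R(m-1,k)$ plus a free particle. So (B) holds.

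Suppose instead that $p=m$ throughout. Then $k'\ge k$, because $|\xi'|\ge k(m-1)>(k-1)m$. If $\eta_r=\xi'$, then $m'\ge m$, and (14) forces $(m',k')=(m,k)$, which is excluded. So $|\xi'|=k(m-1)$ and $m'\ge m-1$. Now (14) forces $(m',k')=(m-1,k)$. Thus $\xi'$ is a rectangle, and (B) holds.

**Case $j<k$.** Now $n-1>k(m-1)$. There are three subcases.

*Subcase 1: $m'\ge m$ and $k'\ge k$.* Then (14) gives $\lambda\ge b-1+j$.

*Subcase 2: $m'<m$.* Then $k'>k$ and $p(\eta_0)\ge m$. Either $p(\eta_r)<m$ and Lemma 1 applies, or $p(\eta_r)\ge m$ and $\eta_r$ is $\xi'$ plus a ring particle. Either way, the link contains a configuration with $v\ge m$ and $h\ge k+2$. So (13) gives $\lambda\ge a-b+j$.

In these two subcases $l-1\ge\lambda>l-2+j$. Hence $j=0$, and $\xi$ is a rectangle. If $\lambda=b-1<a-b$, only Subcase 1 is possible, and (14) gives $(m',k')=(m+1,k)$. So (A) holds.

*Subcase 3: $k'<k$.* Then $p(\eta_r)\ge(n-1)/(k-1)>m$. If $j<m-k+1$, then $n-1>(k-1)(m+1)$. Lemma 1 with $t=m+1$ then gives a configuration with $v\ge m+2$ and $h\ge k+1$. By (13) we would have $\lambda\ge b$, which is false. So $j\ge m-k+1\ge\lambda$.

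The link contains a configuration with $v\ge m+1$ and $h\ge k+1$. If $\eta_0\ne\xi$, it is $\eta_0$. Otherwise Lemma 1 with $t=m$ provides it. By (13), $j\le\lambda$.

Thus $j=\lambda=m-k+1$ and $n=(m+1)(k-1)+1$. Since $(m,\lambda)\ne(2,1)$, we have $k\ge3$.

The last configuration of the link with $h\ge k+1$ has $v\le m+1$, by (13). The final configuration $\eta_r$ has $h\le k$, and it has either a ring particle or $p>m+1$. Lemma 6 with the parameters $(m+1,k-1)$ now gives (C). ∎

We apply Lemma 8 to consecutive low configurations of the chain. Recall that proper rectangles are always low.

**Step 1: settling.** Let $2\le k\le l$ and $m\ge k$, and start from $R+x$ with $R$ of type $(m,k)$. By (Level), the chain whp reaches $R$ at level $E(m,k)+\Delta$. For $\lambda=0$, none of (A), (B), (C) is possible. Reading the path backwards from $R$, all its low configurations therefore have type $(m,k)$. So the first proper rectangle visited has this type.

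**Step 2: shrinking.** Start from a rectangle whose type $(m,k)\ne(2,2)$ can appear in one of the blocks $B_2,\dots,B_{l-1}$. Put $\lambda=\min(k-1,m-k+1)$, which is at most $l-2$. By Section 3 and (Level), the chain whp reaches a rectangle of another type at level $E(m,k)+\Delta+\lambda$.

Alternative (A) is impossible. Stop the chain at its first visit to a configuration allowed by (B) or (C), and apply Step 1. Whp the next type in the list is:

* $(m-1,k)$ if $m>2k-2$;
* $(m+1,k-1)$ if $m<2k-2$;
* one of these two if $m=2k-2$.

Iterating runs through the blocks backwards, down to $(2,2)$.

**Step 3: proof of (a).** Whp the chain stays at level $\Gamma$ until it reaches $\mathbf 1$. By Proposition 4, its first low, large configuration with at least $n^*$ particles is its first visit to $\mathcal F$.

From there, by Lemma 2(c) and (Level), it whp reaches its bounding rectangle at level $E(2l-2,l)+\Delta+l-2$. For $\lambda=l-2$, Lemma 8 allows no change of type. So the first proper rectangle visited from $\tau_{\mathcal F}$ onwards has type $(2l-2,l)$. This proves (a) for $l=2$.

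Let $l\ge3$. Reverse in time the path from the last visit to $\mathbf0$ before $\tau_{\mathcal F}$ up to $\tau_{\mathcal F}$. By reversibility, the reversed path is a mixture, over starting points in $\mathcal F$, of the chain conditioned to hit $\mathbf0$ before returning to $\mathcal F$.

Whp this path is at level $\Gamma=E(2l-2,l)+\Delta+l-1$ and contains no rectangle of type $(2l-2,l)$. So its first change of type among low configurations satisfies (B) or (C). Thus, no later than its first proper rectangle, it visits some $R+x$ with $R$ of type $(2l-3,l)$ or $(2l-1,l-1)$.

In both cases $\Phi(R+x,\mathbf0)<\Gamma$. This follows from $H(R)+\Delta<\Gamma$, from (6), and from $T(2l-2,l-1)=\Gamma-\gamma$. On the other hand $\Phi(\mathcal F,\mathbf 0)\ge\Gamma$, since $\mathcal F$ is joined to $\mathbf 1$ below $\Gamma$.

By (Level), the conditioning event therefore has probability tending to one from $R+x$. So Steps 1 and 2 apply to the rest of the reversed path, and (a) follows.

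**Step 4: proof of (b).** Let $a>2b-1$, and start from $R(m,l)$ with $2l-2\le m<L$. Whp the chain reaches a rectangle of type $(m+1,l)$ at level $C(m,l)$. Stop it at the first such rectangle.

For the type $(m,l)$, this level corresponds to $\lambda=b-1<a-b$, which is not an integer. By Lemma 8, the type $(m,l)$ can change only to $(m+1,l)$.

For the type $(m+1,l)$, the same level corresponds to $\lambda=l-1<(m+1)-l+1$. Before the stopping time, only (B) is possible, so the link visits some $R(m,l)+x$. This rectangle is low, and walking $x$ in from the ring links it to the next low configuration. By the previous paragraph, that configuration has type $(m,l)$ or $(m+1,l)$.

So no proper rectangle of any other type is visited before the stopping time. Induction on $m$ proves (b). ∎
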